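\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\G}{\mathcal{G}_{\lambda}}
\newcommand{\rt}{\tilde{r}(\lambda)}

\begin{document}

\title{Cyclotomic factors and quadratic $p$-adic linearization disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lindahl's formula for the radius of the
linearization disk of a quadratic map over $\Cp$, and of its power series
perturbations. His $p$-adic Brjuno function turns out to be the product of
the numbers $|\Phi_d(\lambda)|^{1/d}$, where $\Phi_d$ is the $d$th cyclotomic
polynomial and $\lambda$ is the multiplier. With this description, one
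identity replaces all the small divisor estimates. It also shows, without
ramification theory, that there is no periodic point on the boundary of the
disk.
\end{abstract}

\vspace{1.5ex}\noindent{\bf Mathematics Subject Classification (2020):}
37P20, 37F50, 37P05, 11S82

\vspace{1.5ex}\noindent{\bf Key words:} Linearization; $p$-adic dynamics;
Small divisors; Cyclotomic polynomials; Periodic points.

\section{Introduction}

Fix a prime $p$. Let $\Cp$ be the field of complex $p$-adic numbers, with
$|p|=1/p$, and let $\Op$ be its ring of integers. Throughout, $\lambda\in\Cp$
has absolute value one and is not a root of unity. We consider the power
series $f$ in
\[
\G:=\lambda x+x^2\Op[[x]],
\]
and ask how far from the origin they are linearized by a solution of
Schr\"oder's equation
\[
H\circ f=\lambda H.
\]
For the complex polynomial $e^{2\pi i\alpha}z+z^2$, the work of Yoccoz
\cite{Yoccoz} and of Buff and Ch\'eritat \cite{BuffCheritat} determines the
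conformal radius of the Siegel disk up to a bounded factor, in terms of the
Brjuno series of $\alpha$. Over $\Cp$, linearization near the origin is always
possible by a theorem of Herman and Yoccoz \cite{HermanYoccoz}, and Lindahl
\cite{Lindahl09,Lindahl13} computed the radius exactly for a large family of
quadratic-like maps. Our aim is a simpler proof of his theorem.

Write $D_r$ for the open disk and $S_r$ for the sphere of radius $r$ about the
origin. The \emph{linearization disk} $\Delta_f$ is the largest disk about the
origin on which $f$ is analytically conjugate to $x\mapsto\lambda x$, and
$r(f)$ is its radius. Lindahl's substitute for the Brjuno function is defined
as follows. Put $R(0):=0$ and $R(j):=p^{-1/(p^{j-1}(p-1))}$ for $j\geq1$. Let
$m\geq1$ be least such that $|1-\lambda^m|<1$, and let $\gamma_0$ be a root of
unity of $p$-power order at minimal distance from $\lambda^m$. Define integers
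$0\leq t\leq s$ by
\[
R(s)\leq|1-\lambda^m|<R(s+1),\qquad R(t)\leq|\gamma_0-\lambda^m|<R(t+1).
\]
Then
\begin{equation}\label{def r}
\rt:=R(s+1)^{\frac1m}\,p^{-\frac{s-t}{mp^s}}\,
|1-\lambda^m|^{s\frac{p-1}{mp}}\,|\gamma_0-\lambda^m|^{\frac{1}{mp^{s-t}}}.
\end{equation}

\begin{thmA}[Lindahl]\label{thm general}
Every $f\in\G$ satisfies $r(f)\geq\rt$.
\end{thmA}

The main theorem concerns the series
\begin{equation}\label{quadratic-like}
f(x)=\lambda x+a_2x^2+a_3x^3+\dots\in\G,
\qquad |a_2|=|a_2^2-a_3|=1,
\end{equation}
among which is the quadratic polynomial $P_\lambda(x)=\lambda x+x^2$.

\begin{thmA}[Lindahl]\label{thm quadratic}
Suppose that $p\geq3$ and $1/p<|1-\lambda|<1$. For every $f$ as in
\eqref{quadratic-like}, and in particular for $f=P_\lambda$, the linearization
disk is the open disk about the origin of radius
\[
r(f)=|1-\lambda|^{-1/p}\,\rt.
\]
\end{thmA}

Most of the work in \cite{Lindahl13} goes into comparing the product of small
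divisors $\prod_{k=1}^n|1-\lambda^k|$ with $\rt^n$. This takes three separate
estimates, and cases depending on $s$ and on the divisibility of $n$. Our
observation is that $\rt=\prod_{d\geq1}|\Phi_d(\lambda)|^{1/d}$, where $\Phi_d$
is the $d$th cyclotomic polynomial. The comparison then becomes the identity
\begin{equation}\label{key}
\frac{\rt^{\,n}}{\prod_{k=1}^{n}|1-\lambda^k|}
=\prod_{d\geq1}|\Phi_d(\lambda)|^{\{n/d\}},
\end{equation}
where $\{y\}:=y-\lfloor y\rfloor$. No factor on the right exceeds one, and this
gives Theorem~\ref{thm general}. For quadratic-like maps the only change is that
$\Phi_p(\lambda)$ is replaced by $\Phi_p(\lambda)/(1-\lambda)$, which still lies
in $\Op$. Convergence and univalence on the open disk, and divergence on its
boundary, can then be read off from one formula. The same formula yields the
$p$-adic counterpart of P\'erez-Marco's Siegel disks without periodic points on
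the boundary \cite{PerezMarco}.

\begin{corA}[Lindahl]\label{cor periodic}
Under the hypotheses of Theorem~\ref{thm quadratic}, no periodic point of $f$
lies on the sphere $S_{r(f)}$.
\end{corA}

The argument also reaches multipliers closer to $1$, for which
\cite[Remark 5.2]{Lindahl13} points out that large terms may cancel. It shows
that this can happen only when $|1-\lambda|$ is an integer power of $p$.

\begin{thmA}\label{thm small}
Suppose that $p\geq3$, and that $\delta:=|1-\lambda|<1/p$ is not an integer
power of $p$. Let $q$ be the least power of $p$ with $q\delta>1$. For every $f$
as in \eqref{quadratic-like}, the linearization disk is the open disk about the
origin of radius
\[
r(f)=\delta\,(q\delta)^{-\frac1q}\,p^{-\frac{1}{q(p-1)}}.
\]
\end{thmA}

Section~\ref{section formal} sets up the formal solution and a criterion for
univalence. In Section~\ref{section cyclotomic} we prove \eqref{key}, and in
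Section~\ref{section general} we deduce Theorem~\ref{thm general}.
Section~\ref{section quadratic} contains the proofs of
Theorems~\ref{thm quadratic} and~\ref{thm small}, and
Section~\ref{section periodic} that of Corollary~\ref{cor periodic}, followed by
an example. No result of \cite{Lindahl13} is assumed. We use only textbook facts
about $\Cp$ and its power series, for which see \cite{Robert}.

\subsection{Further remarks}

\begin{remark}
Two ingredients are shared with \cite{Lindahl13}. One is the idea of finding the
dominant term in the recurrence for the coefficients of the conjugacy. When
$1/p<|1-\lambda|<1$, our Lemma~\ref{lemma ratio} is equivalent to Lemma~5.1
there. The other is the evaluation of $|1-\lambda^k|$ by factoring over roots of
unity, which is Lemma~3.2 there. We need the exact values only to recognize the
expression \eqref{def r}. What \eqref{key} removes is the analysis carried out
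in Lemmas~4.1--4.3 and~5.2 of that paper.
\end{remark}

\begin{remark}
The factorization
$\prod_{k=1}^n(x^k-1)=\prod_d\Phi_d(x)^{\lfloor n/d\rfloor}$ is classical. It is
the cyclotomic form of Legendre's formula for the power of $p$ in $n!$; see
\cite{ABDJ} for generalizations. The limit of
$\prod_{k=1}^n|1-\lambda^k|^{1/n}$ is also familiar from $p$-adic $q$-difference
equations, where it governs the radius of convergence of the $q$-exponential
\cite{DiVizio}. In Theorem~\ref{thm small}, the ratio $r(f)/\delta$ is the known
radius of convergence of the binomial series $(1+x)^{\lambda-1}$; see
\cite[IV.7]{DGS}.
\end{remark}

\begin{remark}\label{remark cycles}
In \cite{Lindahl13}, Corollary~\ref{cor periodic} is obtained by locating all
cycles in the open unit disk, using Newton polygons and the theory of minimally
ramified series \cite{Sen,Keating,Rivera}. We neither use nor reprove this
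localization, but it gives our product a dynamical meaning. For $f$ as in
Theorem~\ref{thm quadratic}, the nonzero cycle of minimal period $p^j$ lies on
the sphere of radius $|\Phi_{p^j}(\lambda)|^{1/p^j}$; see
\cite[Section~6]{Lindahl13} and also \cite{LindahlRivera}. Thus $\rt$ is the
product of the distances from the origin to these cycles.
\end{remark}

\section{The formal solution and its mapping properties}\label{section formal}

Let $f\in\G$, and for $0\leq i<n$ let $C_i(n)\in\Op$ be the coefficient of
$x^{n+1}$ in the power $f(x)^{i+1}$. A formal solution of
$H\circ f=\lambda H$ has no constant term, because $\lambda\neq1$. Comparing
coefficients of $x^{n+1}$, we see that $H(x)=\sum_{n\geq0}c_nx^{n+1}$ is a
solution if and only if
\begin{equation}\label{recurrence}
\lambda(1-\lambda^n)\,c_n=\sum_{i=0}^{n-1}C_i(n)\,c_i
\qquad\text{for all } n\geq1.
\end{equation}
Hence there is exactly one solution $H_f$ with $c_0=1$, and every solution is a
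constant multiple of it. From now on $c_n$ denotes the coefficient of $x^{n+1}$
in $H_f$.

\begin{lemma}\label{lemma criterion}
Let $\tau\leq1$ be a rational power of $p$, and suppose that $|c_n|\tau^n\leq1$
for all $n$. Then $\Delta_f\supseteq D_\tau$. If, in addition, $|c_n|\tau^n$
does not tend to zero, then $\Delta_f=D_\tau$.
\end{lemma}

\begin{proof}
Choose $a\in\Cp$ with $|a|=\tau$. Then $f(ax)/a$ lies in $\G$, and $H_f(ax)/a$
lies in $x+x^2\Op[[x]]$, which is a group under composition. Series in
$x\Op[[x]]$ converge on $D_1$ and map it into itself, and their formal
composition agrees with their composition as maps. So $H_f$ is a bijection of
$D_\tau$ with analytic inverse, and $H_f\circ f=\lambda H_f$ holds on $D_\tau$.

If $|c_n|\tau^n$ does not tend to zero, then $H_f$ diverges at every point of the
nonempty sphere $S_\tau$. Any conjugacy is a nonzero multiple of $H_f$, so none
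exists on a larger disk.
\end{proof}

\section{Cyclotomic factors of the small divisors}\label{section cyclotomic}

The object of this section is the identity \eqref{key}. We recall three standard
facts. If $d=d'p^j$ with $p\nmid d'$, then the roots of $\Phi_d$ in the residue
field $\overline{\mathbb{F}}_p$ of $\Cp$ are the elements of order $d'$. For
$j\geq1$ we have $\Phi_{p^j}(1)=p$. Finally, a root of unity $\zeta\in\Cp$ of
order $p^j$ satisfies $|1-\zeta|=R(j)$.

\begin{lemma}\label{lemma cyclotomic}
We have $|\Phi_d(\lambda)|\leq1$ for all $d\geq1$, with equality unless $d=mp^j$
for some $j\geq0$. Moreover, $|\Phi_{mp^j}(\lambda)|=1/p$ for $j>s$, and
\begin{equation}\label{product}
\rt=\prod_{d\geq1}|\Phi_d(\lambda)|^{1/d}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $\Phi_d$ has integer coefficients and the
reduction of $\lambda$ has order $m$. Put $\mu:=\lambda^m$, $u_{-1}:=1$, and
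\[
u_j:=|1-\mu^{p^j}|=\prod_{\zeta^{p^j}=1}|\mu-\zeta|\qquad(j\geq0).
\]
From $\lambda^k-1=\prod_{d\mid k}\Phi_d(\lambda)$ we get
$|\Phi_{mp^j}(\lambda)|=u_j/u_{j-1}$.

If $0\leq j<s$, each $\zeta$ in the product is closer to $1$ than $\mu$ is, so
$u_j=|1-\mu|^{p^j}$. Let $j\geq s$. Since $|1-\gamma_0|\leq|1-\mu|<R(s+1)$, we
have $\gamma_0^{p^j}=1$, and we may replace $\zeta$ by $\gamma_0\zeta$ in the
product. The ultrametric inequality and the minimality of $|\mu-\gamma_0|$ give
\[
|\mu-\gamma_0\zeta|=\max\bigl(|\mu-\gamma_0|,\,|1-\zeta|\bigr).
\]
So the roots with $\zeta^{p^t}=1$ contribute $|\mu-\gamma_0|$ each, and for
$t<i\leq j$ the roots of order $p^i$ together contribute $|\Phi_{p^i}(1)|=1/p$.
Thus $u_j=p^{t-j}|\mu-\gamma_0|^{p^t}$ for $j\geq s$, which proves the second
assertion. The $m$th power of the product in \eqref{product} is now
\[
\prod_{j\geq0}\Bigl(\frac{u_j}{u_{j-1}}\Bigr)^{\frac1{p^j}}
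=\prod_{j=0}^{s-1}u_j^{\frac{p-1}{p^{j+1}}}\cdot u_s^{\frac1{p^s}}\cdot
\prod_{j>s}p^{-\frac1{p^j}}.
\]
The three factors on the right are $|1-\mu|^{s(p-1)/p}$,
$p^{-(s-t)/p^s}|\mu-\gamma_0|^{1/p^{s-t}}$ and $R(s+1)$. By \eqref{def r}, their
product is $\rt^m$.
\end{proof}

\begin{proof}[Proof of \eqref{key}]
Exactly $\lfloor n/d\rfloor$ of the integers $1,\dots,n$ are multiples of $d$, so
\[
\prod_{k=1}^n|1-\lambda^k|=\prod_{d\geq1}|\Phi_d(\lambda)|^{\lfloor n/d\rfloor}.
\]
Divide the $n$th power of \eqref{product} by this equality.
\end{proof}

\section{The general lower bound}\label{section general}

\begin{proof}[Proof of Theorem~\ref{thm general}]
By \eqref{recurrence} and induction,
$|c_n|\leq\prod_{k=1}^n|1-\lambda^k|^{-1}$. Hence \eqref{key} gives
$|c_n|\rt^n\leq1$. The number $\rt$ is a rational power of $p$ by \eqref{def r},
and it is at most one by \eqref{product}. Lemma~\ref{lemma criterion} now shows
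that $\Delta_f\supseteq D_{\rt}$.
\end{proof}

\section{The exact radius for quadratic-like maps}\label{section quadratic}

In this section $p\geq3$, the series $f$ is as in \eqref{quadratic-like}, and
$\delta:=|1-\lambda|<1$, so that $m=1$. Besides \eqref{key}, all we need is the
ratio of consecutive coefficients of $H_f$.

\begin{lemma}\label{lemma ratio}
If $\delta$ is not an integer power of $p$, then for all $n\geq1$,
\begin{equation}\label{ratio}
|1-\lambda^n|\,|c_n|=\max(|n|,\delta)\,|c_{n-1}|.
\end{equation}
\end{lemma}

\begin{proof}
For $n=1$ this follows from $\lambda(1-\lambda)c_1=a_2$. Let $n\geq2$, and assume
\eqref{ratio} for all indices $k<n$. Since
$1+\lambda+\dots+\lambda^{k-1}\equiv k$ modulo $(1-\lambda)\Op$, we have
$|1-\lambda^k|\leq\delta\max(|k|,\delta)$, with equality if $p\nmid k$. Therefore
\begin{equation}\label{growth}
0<|c_{k-1}|\leq\delta|c_k|\quad\text{for } 1\leq k<n,
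\qquad\text{with equality if } p\nmid k.
\end{equation}
Write \eqref{recurrence} as
\[
\lambda(1-\lambda^n)c_n=n\lambda^{n-1}a_2\,c_{n-1}+E,
\qquad E:=\sum_{i=0}^{n-2}C_i(n)c_i.
\]
The first term on the right has absolute value $|n||c_{n-1}|$, and
$|E|\leq|c_{n-2}|\leq\delta|c_{n-1}|$ by \eqref{growth}. If $|n|>\delta$, we are
done. Otherwise $|n|<\delta$, so $p\mid n$. As $p$ is odd,
\[
C_{n-2}(n)=\binom{n-1}{2}\lambda^{n-3}a_2^2+(n-1)\lambda^{n-2}a_3
\]
is then congruent to the unit $a_2^2-a_3$ modulo the maximal ideal of $\Op$.
Since $p\nmid n-1$, \eqref{growth} gives $|E|=|c_{n-2}|=\delta|c_{n-1}|$. So $E$
is the dominant term, and \eqref{ratio} holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm quadratic}]
As $1/p<\delta<1$, the number $\max(|n|,\delta)$ is $\delta$ if $p\mid n$, and
$1$ otherwise. By Lemma~\ref{lemma ratio},
$|c_n|=\delta^{\lfloor n/p\rfloor}\prod_{k=1}^n|1-\lambda^k|^{-1}$. With
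$\tau:=\delta^{-1/p}\rt$, the identity \eqref{key} becomes
\begin{equation}\label{main}
|c_n|\,\tau^n=\left|\frac{\Phi_p(\lambda)}{1-\lambda}\right|^{\{n/p\}}
\prod_{j\geq2}|\Phi_{p^j}(\lambda)|^{\{n/p^j\}}.
\end{equation}
We have $\Phi_p(\lambda)\equiv p$ modulo $(1-\lambda)\Op$, and $|p|<\delta$, so
$|\Phi_p(\lambda)|\leq\delta$. Thus no factor in \eqref{main} exceeds one, and
$|c_n|\tau^n\leq1$ for all $n$. In particular $\tau\leq1/|c_1|=\delta<1$.

If $n=p^J$ with $J>s$, the exponents in \eqref{main} with $j\leq J$ vanish, and
Lemma~\ref{lemma cyclotomic} gives
\[
|c_n|\,\tau^n=\prod_{j>J}p^{-p^{J-j}}=p^{-\frac1{p-1}}.
\]
Hence $|c_n|\tau^n$ does not tend to zero, and $\Delta_f=D_\tau$ by
Lemma~\ref{lemma criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm small}]
Here $\delta<R(1)$, so $s=0$, and Lemma~\ref{lemma cyclotomic} gives
$|1-\lambda^n|=\delta|n|$. By Lemma~\ref{lemma ratio},
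$|c_{n-1}/c_n|=\min(\delta,|n|)$. This equals $|n|$ if $q\mid n$, and $\delta$
otherwise, so
\[
|c_n|^{-1}=\delta^n\,(q\delta)^{-\lfloor n/q\rfloor}
\prod_{j\geq1}p^{-\lfloor n/(qp^j)\rfloor}.
\]
If $\tau<1$ denotes the radius in the statement, it follows that
\[
|c_n|\,\tau^n=(q\delta)^{-\{n/q\}}\prod_{j\geq1}p^{-\{n/(qp^j)\}}.
\]
This is at most one, and it equals $p^{-1/(p-1)}$ whenever $n/q$ is a
nonnegative power of $p$. Lemma~\ref{lemma criterion} completes the proof.
\end{proof}

\section{Absence of periodic points on the boundary}\label{section periodic}

We now derive Corollary~\ref{cor periodic}. The point is that \eqref{main} stays
uniformly below one, so that an estimate for the iterates $f^{\circ N}$ passes
from the open disk to its boundary.

\begin{lemma}\label{lemma periodic}
Let $f\in\G$, and let $\tau<1$ be a rational power of $p$. Suppose that there is
$\eta<1$ such that $|c_n|\tau^n\leq\eta$ for all $n\geq1$. Then $f$ has no
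periodic point on $S_\tau$.
\end{lemma}

\begin{proof}
Write $H_f(x)=x+\phi(x)$. For $x,y\in D_\tau$ we have
$|x^{n+1}-y^{n+1}|\leq\tau^n|x-y|$, and hence
$|\phi(x)-\phi(y)|\leq\eta|x-y|$. In particular, $H_f$ is an isometry of
$D_\tau$. Fix $N\geq1$, and let $y=f^{\circ N}(x)$ with $x\in D_\tau$. The
relation $H_f(y)=\lambda^NH_f(x)$ gives $|y-x|=|1-\lambda^N||x|$, as well as
\[
g(x):=f^{\circ N}(x)-\lambda^Nx=(\lambda^N-1)\phi(x)+\phi(x)-\phi(y).
\]
Therefore $|g|\leq M:=\eta|1-\lambda^N|\tau$ on $D_\tau$. By Cauchy's
inequalities, the coefficients of $g$ satisfy $|g_k|\tau^k\leq M$. The series $g$
lies in $\Op[[x]]$, so it converges on $S_\tau$, and $|g|\leq M$ there too. Thus
for $x\in S_\tau$,
\[
|f^{\circ N}(x)-x|=|(\lambda^N-1)x+g(x)|=|1-\lambda^N|\tau\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor periodic}]
Let $n\geq1$, and write $n=n'p^v$ with $p\nmid n'$. The factor of \eqref{main}
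with $j=v+s+2$ is $p^{-\{n'/p^{s+2}\}}$, and the others are at most one. So
Lemma~\ref{lemma periodic} applies with $\tau=r(f)$ and $\eta=p^{-1/p^{s+2}}$.
\end{proof}

\subsection{An example}

Take $p=3$ and $\lambda=1+\varepsilon$ with $\varepsilon^4=3$, as in
\cite[Section~6.1]{Lindahl13}. Then $s=1$ and
$\Phi_3(\lambda)=3+3\varepsilon+\varepsilon^2$, so
\[
|\Phi_1(\lambda)|=3^{-\frac14},\qquad |\Phi_3(\lambda)|=3^{-\frac12},\qquad
|\Phi_{3^j}(\lambda)|=3^{-1}\quad(j\geq2).
\]
Theorem~\ref{thm quadratic} and \eqref{product} give
\[
r(P_\lambda)=3^{\frac1{12}}\cdot3^{-\frac14}\cdot3^{-\frac16}\cdot
3^{-\frac19}\cdot3^{-\frac1{27}}\cdots=3^{-\frac12},
\]
in agreement with the value found there. By Remark~\ref{remark cycles}, the
factors after the first are the distances from the origin to the cycles of
periods $1,3,9,27,\dots$.

\begin{thebibliography}{99}

\bibitem{ABDJ}
B.~Adamczewski, J.~P. Bell, \'E.~Delaygue, and F.~Jouhet.
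Cyclotomic valuation of $q$-Pochhammer symbols and $q$-integrality of basic
hypergeometric series. \emph{Acta Arith.}, 2024.

\bibitem{BuffCheritat}
X.~Buff and A.~Ch\'eritat.
Upper bound for the size of quadratic Siegel disks.
\emph{Invent. Math.}, 156:1--24, 2004.

\bibitem{DiVizio}
L.~Di~Vizio.
Introduction to $p$-adic $q$-difference equations (weak Frobenius structure and
transfer theorems). In \emph{Geometric Aspects of Dwork Theory}. De Gruyter,
2004. arXiv:math/0211217.

\bibitem{DGS}
B.~Dwork, G.~Gerotto, and F.~J. Sullivan.
\emph{An Introduction to $G$-Functions}. Annals of Mathematics Studies 133.
Princeton University Press, 1994.

\bibitem{HermanYoccoz}
M.~Herman and J.-C. Yoccoz.
Generalizations of some theorems of small divisors to non-Archimedean fields.
In \emph{Geometric Dynamics}, Lecture Notes in Math. 1007, pages 408--447.
Springer, 1983.

\bibitem{Keating}
K.~Keating.
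Automorphisms and extensions of $k((t))$.
\emph{J. Number Theory}, 41:314--321, 1992.

\bibitem{Lindahl09}
K.-O. Lindahl.
Estimates of linearization discs in $p$-adic dynamics with application to
ergodicity. Preprint, 2009. arXiv:0910.3312.

\bibitem{Lindahl13}
K.-O. Lindahl.
The size of quadratic $p$-adic linearization disks.
\emph{Adv. Math.}, 248:872--894, 2013. arXiv:1311.4477.

\bibitem{LindahlRivera}
K.-O. Lindahl and J.~Rivera-Letelier.
Optimal cycles in ultrametric dynamics and minimally ramified power series.
\emph{Compos. Math.}, 152:187--222, 2016. arXiv:1311.4478.

\bibitem{PerezMarco}
R.~P\'erez-Marco.
Fixed points and circle maps.
\emph{Acta Math.}, 179:243--294, 1997.

\bibitem{Rivera}
J.~Rivera-Letelier.
Dynamique des fonctions rationnelles sur des corps locaux.
\emph{Ast\'erisque}, 287:147--230, 2003.

\bibitem{Robert}
A.~M. Robert.
\emph{A Course in $p$-adic Analysis}. Graduate Texts in Mathematics 198.
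Springer, 2000.

\bibitem{Sen}
S.~Sen.
On automorphisms of local fields.
\emph{Ann. of Math. (2)}, 90:33--46, 1969.

\bibitem{Yoccoz}
J.-C. Yoccoz.
Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques.
\emph{Ast\'erisque}, 231:3--88, 1995.

\end{thebibliography}

\end{document}
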